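\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\T}{\mathrm{T}}

\title{A short proof of Sambale's\\ determinant bound for $k(B)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $B$ be a block of a finite group with Cartan matrix $C$, with $k(B)$ irreducible ordinary characters and with $l(B)$ irreducible Brauer characters. We give a short proof of Sambale's theorem that $k(B)\le(\det C-1)/l(B)+l(B)\le\det C$. The proof needs no induction: shortest paths in a bipartite graph exhibit $l(B)(k(B)-l(B))+1$ non-zero maximal minors of the decomposition matrix. The same paths yield the estimate behind Sambale's application to Brauer's $k(B)$-Conjecture.
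\end{abstract}

\section{Introduction}

This note revisits the main theorem of Sambale's paper \cite{Sambale}. Let $B$ be a $p$-block of a finite group $G$. We write $\Irr(B)$ and $\IBr(B)$ for its sets of irreducible ordinary and Brauer characters, and $k:=k(B)$ and $l:=l(B)$ for their cardinalities. The decomposition matrix $Q=(d_{\chi\phi})\in\mathbb{Z}^{k\times l}$ has rank $l$, and $C=Q^\T Q$ is the Cartan matrix. Brauer's $k(B)$-Conjecture predicts that $k$ does not exceed the order of a defect group of $B$. That order divides $\det C$, and \cite[Theorem~5]{Sambale} states that $k\le(\det C-1)/l+l\le\det C$. The essential part is the first inequality, which can be rewritten as
\begin{equation}\label{goal}
\det C\ge l(k-l)+1.
\end{equation}

Sambale first shows that $Q$ is indecomposable over $\mathbb{Z}$, using Brauer's theorem on the contributions of characters of height $0$. He then normalizes elementary divisors and proves \eqref{goal} for indecomposable matrices by induction on the number of rows. Deleting a row may break the matrix into many pieces, and the induction has to carry along a second inequality for the quadratic form $\det(C)C^{-1}$. This in turn rests on a further determinant estimate and a double count with the Cauchy--Binet formula (see \cite[Lemmas~3 and 4]{Sambale}).

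We keep the division into a statement on blocks and a statement on matrices, as well as the Cauchy--Binet formula, but we obtain \eqref{goal} from a single count. Fix $l$ independent rows of $Q$. Then $l(k-l)$ is the number of pairs consisting of one of these rows and one of the others. A shortest path between the two members of a pair gives a non-zero minor of $Q$, and the pair can be recovered from the position of that minor. The fixed rows account for the summand $1$. Neither heights, contributions, elementary divisors nor quadratic forms are involved.

Some of the ingredients are classical. The graph we use is known in matroid theory as the fundamental graph of a basis (see Krogdahl~\cite{Krogdahl}), and exchanging elements along a shortest path is a familiar device from matroid intersection (see \cite[Chapters~39 and 41]{Schrijver}). Dinolt~\cite{Dinolt} and Murty~\cite{Murty} proved that a connected matroid of rank $l$ on $k$ elements has at least $l(k-l)+1$ bases, so the number of minors we find is not new. We quote their result from \cite[Theorem~2.1]{Ferroni} and have not compared our count with their proofs. Finally, the second half of the proof of Proposition~\ref{connected} is the standard argument for Osima's converse of block orthogonality \cite{Osima}. None of these results is assumed below.

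Section~2 contains the complete proof. In Section~3 we recover Sambale's second inequality as a by-product. From block theory, Section~2 uses only the properties of $Q$ recalled above and three basic facts (see \cite[Chapters~2 and 3]{Navarro}). Here a number is called \emph{$p$-integral} if it is an algebraic integer divided by a rational integer prime to $p$.
\begin{enumerate}[(a)]
\item $\chi(g)=\sum_{\phi\in\IBr(B)}d_{\chi\phi}\phi(g)$ for $\chi\in\Irr(B)$ and $p$-regular $g\in G$. This defines $Q$.
\item $\sum_{\chi\in\Irr(B)}d_{\chi\phi}\chi(h)=0$ for $\phi\in\IBr(B)$ and $p$-singular $h\in G$. This says that projective characters vanish on $p$-singular elements.
\item If $\varnothing\ne S\subseteq\Irr(B)$ and the central idempotent
\[e_S:=\frac{1}{|G|}\sum_{g\in G}\sum_{\chi\in S}\chi(g)\chi(1)g^{-1}\]
has $p$-integral coefficients, then $S=\Irr(B)$. This is the primitivity of the block idempotent.
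\end{enumerate}

\section{Minors of decomposition matrices}

For a matrix $M$ and a set $V$ of row indices, let $M_V$ be the submatrix formed by the rows in $V$.

\begin{Definition}\label{graph}
Let $M$ be a rational matrix with $l$ columns whose rows are indexed by $X\mathbin{\dot\cup}Y$, where $|X|=l$ and $\det M_X\ne0$. Put $A=(a_{vx}):=MM_X^{-1}$, so that the columns of $A$ are indexed by $X$ and $A_X$ is the identity matrix. Then $\Gamma(M,X)$ is the bipartite graph on $X\mathbin{\dot\cup}Y$ in which $x\in X$ and $y\in Y$ are adjacent if and only if $a_{yx}\ne 0$.
\end{Definition}

Since $Q$ has rank $l$, we can fix $X\subseteq\Irr(B)$ with $|X|=l$ and $\det Q_X\ne0$. Let $Y:=\Irr(B)\setminus X$.

\begin{Proposition}\label{connected}
The graph $\Gamma(Q,X)$ is connected.
\end{Proposition}
\begin{proof}
Let $S$ be the vertex set of a connected component, and put $f(g,h):=\sum_{\psi\in S}\psi(g)\psi(h)$ for $g,h\in G$. The entry $a_{\psi\chi}$ of $A=QQ_X^{-1}$ vanishes whenever exactly one of $\psi$ and $\chi$ lies in $S$. Hence, if $g$ is $p$-regular and $h$ is $p$-singular, then
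\[f(g,h)=\sum_{\psi\in S}\sum_{\chi\in X}a_{\psi\chi}\chi(g)\psi(h)=\sum_{\chi\in X\cap S}\chi(g)\sum_{\psi\in\Irr(B)}a_{\psi\chi}\psi(h)=0.\]
The first equality holds by (a), as $Q=AQ_X$. The last one holds by (b), as the columns of $A$ are linear combinations of those of $Q$.

Now let $P$ be a Sylow $p$-subgroup of $G$. For $p$-regular $g$ it follows that
\[\frac{f(g,1)}{|P|}=\frac{1}{|P|}\sum_{h\in P}f(g,h)=\sum_{\psi\in S}\psi(g)[\psi_P,1_P]\]
is an algebraic integer. For $p$-singular $g$ we have $f(g,1)=f(1,g)=0$. Thus all coefficients $f(g,1)/|G|$ of $e_S$ are $p$-integral, and $S=\Irr(B)$ by (c).
\end{proof}

\begin{Lemma}\label{paths}
In the situation of Definition~\ref{graph}, suppose that $\Gamma(M,X)$ is connected. Then there are pairwise distinct $l$-element sets $V(x,y)\subseteq X\cup Y$, one for each $(x,y)\in X\times Y$, such that $y\in V(x,y)$ and $\det M_{V(x,y)}\ne0$.
\end{Lemma}
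\begin{proof}
Choose a shortest path $x=x_1,y_1,x_2,y_2,\ldots,x_n,y_n=y$, where $x_i\in X$ and $y_i\in Y$, and let
\[V=V(x,y):=\bigl(X\setminus\{x_1,\ldots,x_n\}\bigr)\cup\{y_1,\ldots,y_n\}.\]
On a shortest path only consecutive vertices are adjacent. Therefore $(a_{y_ix_j})_{i,j=1}^n$ is triangular with non-zero diagonal entries. The remaining rows of $A_V$ are the unit vectors belonging to the remaining columns, so
\[\det M_V=\det A_V\det M_X=\pm a_{y_1x_1}\cdots a_{y_nx_n}\det M_X\ne0.\]
For the same reason, the subgraph induced on the symmetric difference of $V$ and $X$ is the path itself. Its end in $X$ is $x$ and its end in $Y$ is $y$. Hence $V$ determines $(x,y)$.
\end{proof}

This is all we need for the main theorem.

\begin{Theorem}[{Sambale \cite[Theorem~5]{Sambale}}]\label{main}
The Cartan matrix $C$ of any block $B$ of a finite group satisfies
\[k(B)\le\frac{\det C-1}{l(B)}+l(B)\le\det C.\]
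\end{Theorem}
\begin{proof}
By Proposition~\ref{connected}, Lemma~\ref{paths} applies to $Q$. The $l(k-l)$ sets $V(x,y)$ meet $Y$, so they differ from $X$. Since $Q$ is integral, the Cauchy--Binet formula gives
\[\det C=\det(Q^\T Q)=\sum_{\substack{V\subseteq\Irr(B)\\|V|=l}}(\det Q_V)^2\ge l(k-l)+1.\]
This is the first inequality. The second one is equivalent to $(l-1)(\det C-l-1)\ge0$, which is clear for $l=1$. If $l>1$, then $Y\ne\varnothing$ because $\Gamma(Q,X)$ is connected. Thus $k-l\ge1$ and $\det C\ge l+1$.
\end{proof}

To illustrate the count, let $B$ be the unique $5$-block of the dihedral group of order $10$. It has two linear characters $1,\epsilon$ and two characters $\psi,\psi'$ of degree $2$. On the $5$-regular elements we have $\epsilon=\psi-1$ and $\psi'=\psi$. For $X=\{1,\psi\}$ the graph is therefore the path $1,\epsilon,\psi,\psi'$. Its three edges give the sets $\{\epsilon,\psi\}$, $\{1,\epsilon\}$ and $\{1,\psi'\}$, and the whole path gives $\{\epsilon,\psi'\}$. Together with $X$ these are five sets, and indeed $C=\bigl(\begin{smallmatrix}3&2\\2&3\end{smallmatrix}\bigr)$ has determinant $5$.

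\section{An estimate for major subsections}

The results on abelian defect groups in \cite[Corollaries~13 and 14]{Sambale} depend on the second inequality of \cite[Lemma~4]{Sambale}, applied to decomposition matrices. We did not need it for Theorem~\ref{main}, but it follows by counting the paths with a prescribed end.

\begin{Proposition}\label{minimum}
Let $C$ be the Cartan matrix of a block $B$. Then $\det(C)\,zC^{-1}z^\T\ge l(B)$ for every non-zero row vector $z\in\mathbb{Z}^{l(B)}$.
\end{Proposition}
\begin{proof}
Let $M$ be the matrix $Q$ with $z$ appended as a new row, indexed by $\omega$. The graph $\Gamma(M,X)$ arises from $\Gamma(Q,X)$ by adding the vertex $\omega$, which has a neighbor since $zQ_X^{-1}\ne0$. So $\Gamma(M,X)$ is connected. In the Cauchy--Binet expansion of $\det(M^\T M)$, the sets avoiding $\omega$ contribute $\det C$. By Lemma~\ref{paths}, each of the $l$ sets $V(x,\omega)$ with $x\in X$ contains $\omega$ and contributes at least $1$. Hence
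\[\det(C)(1+zC^{-1}z^\T)=\det(C+z^\T z)=\det(M^\T M)\ge\det C+l.\qedhere\]
\end{proof}

The passage to Brauer's Conjecture is now the same as in \cite{Sambale}. A \emph{major $B$-subsection} $(u,b)$ consists of a $p$-element $u\in G$ and a block $b$ of $\C_G(u)$ such that $b^G=B$ and the defects of $b$ and $B$ agree.

\begin{Corollary}[{Sambale \cite[Theorem~11]{Sambale}}]
Let $B$ have defect $d$, and let $(u,b)$ be a major $B$-subsection where $u$ has order $p^r$. If the Cartan matrix $C_b$ of $b$ satisfies $\det(p^{-r}C_b)=p^{d-r}$, then $k(B)\le p^d$.
\end{Corollary}
\begin{proof}
By a theorem of Brauer (see \cite[Theorem~V.9.17]{Feit}), we have $k(B)\le p^d$ provided $p^dzC_b^{-1}z^\T\ge l(b)$ for all non-zero $z\in\mathbb{Z}^{l(b)}$. The block of $\C_G(u)/\langle u\rangle$ dominated by $b$ has Cartan matrix $\overline{C}=p^{-r}C_b$ (see \cite[Theorem~9.10]{Navarro}). By hypothesis $p^dC_b^{-1}=\det(\overline{C})\overline{C}^{-1}$, so Proposition~\ref{minimum} for that block gives the required inequality.
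\end{proof}

\begin{thebibliography}{9}

\bibitem{Dinolt}
G.~W. Dinolt, \textit{An extremal problem for non-separable matroids}, in: Th\'eorie des matro\"ides, Lecture Notes in Math. \textbf{211}, Springer, Berlin, 1971, 31--49.

\bibitem{Feit}
W. Feit, \textit{The representation theory of finite groups}, North-Holland, Amsterdam, 1982.

\bibitem{Ferroni}
L. Ferroni, \textit{On the Ehrhart polynomial of minimal matroids}, arXiv:2003.02679.

\bibitem{Krogdahl}
S. Krogdahl, \textit{The dependence graph for bases in matroids}, Discrete Math. \textbf{19} (1977), 47--59.

\bibitem{Murty}
U.~S.~R. Murty, \textit{On the number of bases of a matroid}, in: Proc. Second Louisiana Conference on Combinatorics, Graph Theory and Computing, Baton Rouge, 1971, 387--410.

\bibitem{Navarro}
G. Navarro, \textit{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Series \textbf{250}, Cambridge University Press, Cambridge, 1998.

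\bibitem{Osima}
M. Osima, \textit{Notes on blocks of group characters}, Math. J. Okayama Univ. \textbf{4} (1955), 175--188.

\bibitem{Sambale}
B. Sambale, \textit{Cartan matrices and Brauer's $k(B)$-Conjecture III}, arXiv:1412.7017.

\bibitem{Schrijver}
A. Schrijver, \textit{Combinatorial optimization: polyhedra and efficiency}, Springer, Berlin, 2003.

\end{thebibliography}
\end{document}
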